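\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rtsp}{rtsp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

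\title[Two-sided bounds for motivic entropy]{Optimal two-sided bounds for the motivic metric entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comte and Halupczok bounded the motivic metric entropy of a definable subset of $k(\!(t)\!)^n$ by its motivic Vitushkin variations, with respect to a preorder $\preccurlyeq$ designed for that purpose. We observe that this preorder is trivial when $k$ is algebraically closed. Allowing parameters from $k(\!(t)\!)$, we then prove such a bound in the Cluckers--Loeser semiring itself, for every $k$ of characteristic $0$, together with a converse. In both directions the powers of $\LL$ are best possible. We also show that the variations satisfy the kinematic formulas up to universal factors.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The metric entropy of a bounded set counts the balls of a given radius which are needed to cover it. The purpose of this article is to compare the motivic version of this quantity with the motivic Vitushkin variations of Comte and Halupczok \cite{CH}, inside the semiring where both are defined. We obtain an upper and a lower bound, and we show that the powers of $\LL$ in them cannot be improved.

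Let us first recall the real situation. For a compact set $X\subset\RR^n$, the variation $V_i(X)$ is the integral, over the affine subspaces $P$ of codimension $i$, of the number of connected components of $X\cap P$. By Ivanov's inequality (\cite{Iva}, \cite[Theorem 3.5]{YC}), $X$ can be covered by
\[
C(n)\sum_{i=0}^n\varepsilon^{-i}V_i(X)
\]
balls of radius $\varepsilon$. This is a relative of the kinematic formulas. For convex bodies, these express the integral of $V_j(X\cap gY)$ over the rigid motions $g$ through the products $V_i(X)V_{n+j-i}(Y)$. When $j=0$ and $Y$ is a ball, they give the volume of a tube around $X$.

Now let $K=k(\!(t)\!)$, with $k$ of characteristic $0$, and let $X\subset K^n$ be bounded and definable. Comte and Halupczok found a replacement $V_0$ for the number of components, based on the riso-triviality of \cite{BWH}, and integrated it to define $V_i(X)$. They also defined a motivic entropy $M(X,\lambda)$, for $\lambda\in\LL^\ZZ$. Their main result \cite[Theorem 7.9]{CH}, to our knowledge the only earlier one on this question, reads
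\begin{equation}\label{eq.CH}
(1-\LL^{-1})^n\,M(X,\lambda)\preccurlyeq\sum_{i=0}^n\lambda^{-i}V_i(X).
\end{equation}
Both sides lie in the semiring $\cC_+$ of Cluckers and Loeser \cite{CL}, where $F\le F'$ means that $F'=F+H$ for some $H\in\cC_+$. The relation $\preccurlyeq$ is weaker. It lives on the associated ring, and one has $[Y]\preccurlyeq[Z]$ whenever there is a definable surjection $Z\to Y$ with finite fibres. This carries information when $k$ is pseudo-finite. But if $k$ is algebraically closed, then $x\mapsto x^2$ maps $k\setminus\{1\}$ onto $k$, so that $\LL\preccurlyeq\LL-1$, and $F\preccurlyeq F'$ holds for all $F$ and $F'$ (Proposition \ref{p.trivial}). Thus \eqref{eq.CH} is empty for $k=\CC$. Changing the preorder alone does not help (Remark \ref{r.nopreorder}).

We work instead with $\le$, in a language which names the elements of $K$. Our main result (Theorem \ref{t.main}) is that, for every $k$,
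\begin{equation}\label{eq.intro}
\begin{aligned}
\sum_{i=0}^n\LL^{-i-1}\lambda^{-i}V_i(X)\ &\le\ M(X,\lambda)\\
&\le\ V_0(X)+\sum_{i=1}^{n-1}\LL^{i+1}\lambda^{-i}V_i(X)+\lambda^{-n}\mu(X).
\end{aligned}
\end{equation}
The factors $\LL^{\pm(i+1)}$ have no real counterpart, but they are forced: for $k=\CC$ and $0<i<n$, neither exponent can be improved, whatever one does with the other coefficients (Theorem \ref{t.opt}). The obstruction is that a finite cover of a variety may contain no rational or elliptic curve. Naming constants is necessary as well (Remark \ref{r.constants}).

The proof of the upper bound starts, as in \cite{CH}, by sorting the balls according to their riso-triviality space. Two further ingredients are needed. The first compares the integrals over $K^i$ of two families of finite sets with the same support, at the cost of a factor $\LL^{i+1}$. The second says that, inside a ball, the singular parts of all transverse sections of $X$ are traces of one fixed set. This lets us integrate over the Grassmannian with no further loss.

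The introduction of \cite{CH} proposes looking for inequalities involving $V_0$ in place of the classical kinematic formulas. Theorem \ref{t.kin} provides them in both directions: the integral of $V_j(X\cap gY)$ over $K^n\rtimes\GL_n(k[\![t]\!])$ agrees with $\sum_iV_i(X)V_{n+j-i}(Y)$ up to a power of $\LL$ depending only on $n$. We do not determine the best power there. The earlier nonarchimedean formulas known to us concern volumes or densities; see \cite{KL,BKL} for local fields, and \cite{For} and \cite[Theorem 6.1]{CH} for the motivic Cauchy--Crofton formulas.

In the last section we return to the setting of \eqref{eq.CH}, without constants and in families. We record a two-sided statement which implies \eqref{eq.CH}, and we show that for pseudo-finite $k$ its coefficients cannot be replaced by the Cauchy--Crofton constants.

\section{Language, definable sets, motivic integrals}

\begin{notn}
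We fix a field $k$ of characteristic $0$ and set $K=k(\!(t)\!)$ and $\OK=k[\![t]\!]$, with residue map $\res$. We put $|x|=\LL^{-\val(x)}$ and use the maximum norm on $K^n$. Balls $B(x,\lambda)$ are closed, with radius $\lambda\in\LL^\ZZ$; a singleton has radius $0$. We write $\rv(x)=(\mathrm{ac}(x),\val(x))\in k\times\ZZ$, with $\rv(0)=(0,0)$.

As in \cite[Definition 1.5]{CH}, $\cL$ is an expansion of the Denef--Pas language in which $K$ has a $1$-h-minimal theory, $k$ and $\ZZ$ are orthogonal, and $\ZZ$ is a pure ordered group. Definable means $\emptyset$-definable. \emph{Except in Section \ref{s.preorder}, $\cL$ has a constant for each element of $K$.}
\end{notn}

\begin{defn}
An \emph{auxiliary map} is a definable map to some $k^p\times\ZZ^r$. A \emph{finite family} over $S$ is a definable set $Z\subset S\times k^p$ whose fibres $Z_s$ have bounded finite cardinality. Its \emph{support} is $\{s;\ Z_s\ne\emptyset\}$. A \emph{cell} is a set
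\[
F=\{x\in K^m;\ x_j-c_j(x_1,\dots,x_{j-1})\in D_j\text{ for }j=1,\dots,m\},
\]
where each $D_j\subset K$ is a ball or a singleton, and the \emph{centre} $c_j$ is a definable function on the projection of $F$ to $K^{j-1}$. A \emph{box} is a product $D_1\times\dots\times D_m$.
\end{defn}

We use the following consequences of $1$-h-minimality. For the first three, see \cite[Sections 2.5 and 2.6]{CHR} and \cite[Remark 1.7, Definition 5.1]{CH}.
\begin{itemize}
\item[(H1)] If $\chi$ is an auxiliary map on $K^{m-1}\times K$, there is a definable family of nonempty finite sets $C_{x'}\subset K$ such that $\chi(x',\cdot)$ is constant on each ball disjoint from $C_{x'}$.
\item[(H2)] A definable family of finite sets of points, or of disjoint balls, of $K^n$ is in fibrewise definable bijection with a finite family. We identify the two.
\item[(H3)] If $Z\subset S\times k^p\times\ZZ^r$ is definable, then $Z_s$ is determined by the value at $s$ of some auxiliary map.
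\item[(H4)] Definable maps on subsets of $K^m$ are $C^1$ outside a set of dimension less than $m$, and discrete definable sets are finite \cite[Sections 5.1 and 5.3]{CHR}.
\item[(H5)] Each definable $X\subset K^n$ carries an auxiliary map whose fibres are, up to permutations of the coordinates, cells with $1$-Lipschitz centres \cite[Theorem 5.7.3 and Addendum 5 to Theorem 5.2.4]{CHR}. Subtracting the centres maps such a cell isometrically onto a box.
\end{itemize}

\begin{notn}
Let $A=\ZZ[\LL^{\pm1},(1-\LL^j)^{-1}_{j>0}]$, and let $A_+$ consist of the elements which are nonnegative at every real $\LL>1$. We write $\deg$ for the degree in $\LL$. The semiring of nonnegative constructible motivic functions on $S$ is $\cC_+(S)$ (see \cite{CL,CL2} and \cite[Section 3]{CH}). For a point it is
\[
\cC_+=\mathcal Q_+\otimes_{\NN[\LL-1]}A_+,
\]
where $\mathcal Q_+$ is the Grothendieck semiring of definable subsets of the $k^p$. We write $F\le F'$ if $F'=F+H$ for some $H\in\cC_+(S)$. This relation is preserved by sums, products and integrals.

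A finite family $Z$ over $S$ gives a function $s\mapsto[Z_s]$ in $\cC_+(S)$. The motivic measure on $K^n$ is $\mu$, with $\mu(\OK^n)=1$, and $\mu_d$ is the $d$-dimensional measure. The measure of a cell is the product of the radii of the $D_j$. We use Fubini's theorem and the change of variables formula
\begin{equation}\label{eq.cov}
\int_{K^d}[f^{-1}(y)]\dd y=\int_\Gamma|\Jac f|\dd\mu_d,
\end{equation}
for $\dim\Gamma\le d$ and $f\colon\Gamma\to K^d$ definable with finite fibres. Both hold with parameters.
\end{notn}

\section{Riso-triviality and Vitushkin variations}

We recall the definitions of \cite{BWH,CH}, and then describe how the transverse sections of a set depend on their direction.

\begin{defn}
A map $\Phi$ between subsets of $K^n$ is a \emph{risometry} if $|\Phi(x)-\Phi(x')-(x-x')|<|x-x'|$ whenever $x\ne x'$. Let $V\subset k^n$ be a subspace and $\tilde V\subset K^n$ a lift of it. A set $X$ is \emph{$V$-riso-trivial} on a ball $B$ if, for some risometry $\Phi\colon B\to B$, the set $\Phi^{-1}(X\cap B)$ is invariant within $B$ under translation by $\tilde V$.
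\end{defn}

The following facts from \cite{BWH} are stated in \cite[Section 2]{CH}. A risometry from a ball to itself is bijective. The choice of $\tilde V$ is irrelevant, and $V$-riso-triviality passes to sub-balls. There is a largest $V$ for which it holds, denoted $\rtsp_B(X)$, and this space depends definably on $B$ and $X$ in definable families. One says that $X$ is \emph{riso-trivial} on $B$ if $\rtsp_B(X)\neq0$.

We call \emph{cores} of a definable set $X$ the minimal balls on which it is not riso-trivial, and the singletons $\{x\}$ such that it is riso-trivial on no ball around $x$. The cores are disjoint and finite in number, uniformly in families, and $X$ fails to be riso-trivial on $B$ exactly when $B$ contains a core \cite[Theorem 2.8, Remarks 2.9 and 2.10]{CH}. By convention $K^0$ is its own core. A bounded set has a core if and only if it is nonempty.

\begin{defn}
Let $G=\GL_n(\OK)$, with the measure induced from $\OK^{n^2}$. Given $1\le i\le n$, let $\pi_g(x)\in K^i$ consist of the last $i$ coordinates of $g^{-1}x$. We identify the plane $P_{g,y}=\pi_g^{-1}(y)$ with $K^{n-i}$ by means of $g$. For $X\subset K^n$ bounded and definable, $V_0(X)$ is the class of the set of cores of $X$, and
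\[
V_i(X)=\int_G\int_{K^i}V_0(X\cap P_{g,y})\dd y\dd g,\qquad
M(X,\lambda)=\lambda^{-n}\mu\bigl(X+B(0,\lambda)\bigr).
\]
\end{defn}

A plane of codimension $d$ is \emph{transverse} to a $d$-dimensional space $V\subset k^n$ if the residue of its direction is a complement of $V$. By \cite[Lemma 7.7]{CH}, the set of $g\in G$ with $\ker\pi_g$ transverse to $V$ has measure
\begin{equation}\label{eq.gamma}
\gamma_d=\prod_{j=1}^d(1-\LL^{-j})\prod_{j=1}^{n-d}(1-\LL^{-j}).
\end{equation}
This holds uniformly in $V$, since the condition involves only $\res(g)$ and one can definably choose an element of $\GL_n(k)$ moving $V$ to a coordinate subspace.

\begin{lem}\label{l.fibre}
Let $X$ be $V$-riso-trivial on $B$, with $0<\dim V<n$, and let $P$ be transverse to $V$ and meet $B$. Then $X\cap P$ is riso-trivial on $B\cap P$ if and only if $\rtsp_B(X)\ne V$.
\end{lem}

\begin{proof}
The ``only if'' part is \cite[Proposition 2.6]{CH}. Conversely, suppose that $\rtsp_B(X)\neq V$ and, after a translation, that $0\in B\cap P$. Lift $\rtsp_B(X)$ to $\tilde V\oplus\tilde U$ with $0\ne\tilde U\subset P$, and let $\Phi$ be a corresponding risometry. Let $p$ be the projection onto $P$ along $\tilde V$, which has norm $1$. Then $p\circ\Phi^{-1}$ restricts to a risometry of $B\cap P$ onto itself. It carries $X\cap B\cap P$ onto the $\tilde U$-invariant set $\Phi^{-1}(X\cap B)\cap P$.
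\end{proof}

\begin{defn}
Let $B$ be a ball, and let $\mathcal T$ be the set of balls $B'\subset B$ with $\rtsp_{B'}(X)=\rtsp_B(X)$. The \emph{kernels} of $B$ are the minimal elements of $\mathcal T$, and the singletons $\{x\}\subset B$ such that all sub-balls of $B$ around $x$ lie in $\mathcal T$. They are pairwise disjoint.
\end{defn}

\begin{lem}\label{l.kernel}
Suppose that $V=\rtsp_B(X)$ satisfies $0<\dim V<n$, and that $P=P_{g,y}$ is transverse to $V$ and meets $B$.
\begin{enumerate}
\item If $P$ meets a kernel $C$ of $B$, then $C\cap P$ is a core of $X\cap P$.
\item The plane $P$ meets at least one kernel of $B$.
\item On the union of the singleton kernels, $\pi_g$ is locally an isometry.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma \ref{l.fibre} to the sub-balls of $B$ which meet $P$.

Let $\Phi$ and $\tilde V$ witness $V$-riso-triviality, and call the sets $\Phi(B\cap(a+\tilde V))$, for $a\in B$, \emph{leaves}. They are closed and partition $B$. By transversality, $\pi_g$ maps $B\cap(a+\tilde V)$ isometrically onto $\pi_g(B)$. Under this identification, $\pi_g\circ\Phi$ is a risometry of $\pi_g(B)$ to itself. Hence $\pi_g$ maps each leaf isometrically onto $\pi_g(B)$, and each leaf meets $P$.

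The maps $x\mapsto\Phi(\Phi^{-1}(x)+v)$, for $v\in\tilde V$ with $B+v=B$, are risometries of $B$ preserving $X\cap B$. They preserve riso-triviality spaces and radii, so they permute the kernels of each radius. The union of the kernels of a given radius is therefore a union of leaves. A kernel exists, because a descending chain in $\mathcal T$ either stops or converges to a point. This gives (2). By (1), the singleton kernels make up only finitely many leaves, which gives (3).
\end{proof}

\section{Integrals of finite families}

Bounded multiplicities will arise at several places. The next relation collects them, so that they cost a single factor $\LL$ at the end.

\begin{defn}
For $F,F'\in\cC_+$, write $F\lesssim F'$ if $F\le[W]\LL^{-m}F'$, where $[W]$ is the class of the total space of a finite family over $k^m$, for some $m$.
\end{defn}

\begin{lem}\label{l.sim}
\begin{enumerate}
\item A finite family $Z$ over $S$ satisfies $[Z_s]\le\LL$ in $\cC_+(S)$.
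\item The relation $\lesssim$ is a preorder compatible with sums and products, and $NF\lesssim F$ for $N\in\NN$. If $F\lesssim F'$, then $F\le\LL F'$.
\item We have $1\lesssim\gamma_d$, and $a\lesssim\LL^{\deg a}$ for $a\in A_+\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The form $z\mapsto\sum_lj^lz_l$ is injective on $Z_s\subset k^p$ for all but boundedly many $j\in\NN$. Taking the least such $j$ embeds $Z$ in $S\times k$ over $S$.

(2) Since $W$ may be replaced by the family $W\times k$ over $k^{m+1}$, the elements $[W]\LL^{-m}$ form a semiring. Each of them is at most $\LL$, by (1).

(3) From $1\le\LL-1$ we get $1\le2(1-\LL^{-1})$, and hence $1\le2^n\gamma_d$. For large $s$, the real function $a(q)q^{-\deg a}(1-q^{-1})^s$ is bounded on $(1,\infty)$, say by $N$. Then $a\le2^s(1-\LL^{-1})^sa\le2^sN\LL^{\deg a}$.
\end{proof}

A \emph{decomposition} of $K^m$ is a definable map
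\[
\sigma=(\xi_1,\dots,\xi_m,e)\colon K^m\to(k\times\ZZ)^m\times k^p
\]
with two properties. Its nonempty fibres are cells, with $D_j=\rv^{-1}(\xi_j)$ and uniformly definable centres. Its image is a finite family over $(k\times\ZZ)^m$. The following is the usual cell decomposition theorem; we repeat the construction because we need the second property.

\begin{lem}\label{l.cells}
Every auxiliary map $\chi$ on $K^m$ is constant on the cells of some decomposition. One can arrange that, for each $l<m$, the projections of these cells to $K^l$ are the cells of a decomposition of $K^l$.
\end{lem}

\begin{proof}
We use induction on $m$. Write $x=(x',x_m)$, take $C_{x'}$ as in (H1), and let $\delta$ be the distance from $x_m$ to $C_{x'}$. Let $c(x)$ be the average of the points of $C_{x'}$ nearest to $x_m$. As $k$ has characteristic $0$, we have $|x_m-c(x)|\le\delta$. For fixed $x'$, the function $c$ takes boundedly many values; label them by $e_m(x)\in k^{p'}$ using (H2). Put $\xi_m(x)=\rv(x_m-c(x))$.

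Any $z\ne x_m$ with $\rv(z-c(x))=\xi_m(x)$ satisfies $|z-x_m|<\delta$. So it gives the same nearest points and the same value of $\chi$ as $x_m$. Thus, for fixed $x'$, the fibres of $(\xi_m,e_m)$ are the sets $c+\rv^{-1}(\xi_m)$, and $\chi$ is constant on them.

By (H3) and induction, there is a decomposition $\sigma'$ of $K^{m-1}$ on whose cells the set of values of $(\xi_m,e_m,\chi)(x',\cdot)$ is constant. Take $\sigma=(\sigma',\xi_m,e_m)$.
\end{proof}

\begin{prop}\label{p.largest}
Let $Z$ be a finite family over $K^m$ with bounded nonempty support, and let $Z_y$ be constant on the cells of a decomposition $\sigma$. If $\beta$ is the largest measure of a cell in the support, then
\[
\beta\le\int_{K^m}[Z_y]\dd y\lesssim\LL^m\beta.
\]
\end{prop}

\begin{proof}
On a cell of measure $\beta$, the set $Z_y$ is constant and nonempty. Its points are named, so $[Z_y]\ge1$ there. This gives the first inequality.

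For the second, we may discard the cells with some $\xi_j=\rv(0)$, whose union has dimension less than $m$. Write $\xi_j=(a_j,v_j)$; the cell then has measure $\LL^{-\sum_j(v_j+1)}$. By orthogonality, the set of all $(\sigma(y),z)$ with $z\in Z_y$ is a finite disjoint union of nonempty products $W_l\times E_l$. Here $E_l\subset\ZZ^m$ is a Presburger set of tuples $v$, and $W_l$ is a set of tuples $(a,e,z)$, which is a finite family over $k^m$. Hence
\[
\int_{K^m}[Z_y]\dd y=\sum_l[W_l]\,b_l,\qquad b_l=\sum_{v\in E_l}\LL^{-\sum_j(v_j+1)}\in A_+.
\]
The sums $b_l$ converge because the support is bounded, and $\LL^{\deg b_l}\le\beta$. Now $[W_l]\lesssim\LL^m$ by definition, and $b_l\lesssim\beta$ by Lemma \ref{l.sim}(3).
\end{proof}

\begin{cor}\label{c.compare}
If two finite families $Z,Z'$ over $K^m$ have the same bounded support, then $\int[Z'_y]\dd y\lesssim\LL^m\int[Z_y]\dd y$.
\end{cor}

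\begin{proof}
By (H3) and Lemma \ref{l.cells}, one decomposition serves for both.
\end{proof}

The next corollary shows that additional parameters in $\OK^p$ cost nothing.

\begin{notn}\label{n.J}
Let $\cG\subset\OK^p$ and $S\subset K^r$ be nonempty, bounded and definable. Let $(\psi_g)_{g\in\cG}$ be a definable family of linear maps $K^r\to K^m$ with entries in $\OK$. Let $Z$ be a finite family with support $\{(g,y);\ g\in\cG,\ y\in\psi_g(S)\}$. We put
\[
J=\int_\cG\int_{K^m}[Z_{g,y}]\dd y\dd g.
\]
\end{notn}

\begin{cor}\label{c.section}
Given an auxiliary map $\chi$ on $S$, there are $g\in\cG$, a cell $F\subset K^m$ and a definable map $s\colon F\to S$ such that $\psi_g\circ s=\mathrm{id}$, the map $\chi\circ s$ is constant, and $J\lesssim\LL^m\mu(F)$.
\end{cor}

\begin{proof}
Let $H=\{(g,\psi_g(x),x);\ g\in\cG,\ x\in S\}$. Apply Lemma \ref{l.cells} on $K^{p+m+r}$ to an auxiliary map recording $\res(g)$, $Z_{g,y}$, $\chi(x)$ and membership in $H$. In the induced decomposition of $K^{p+m}$, choose a cell $F^*$ of largest measure in the support of $Z$.

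The cell $F^*$ is the projection of a cell contained in $H$. Picking a point in each of the last $r$ sets $D_j$ of that cell gives a definable section over $F^*$. Let $F$ be a nonempty fibre $F^*_g$, and let $s$ be given by the section. Since $\res(g)$ is constant on $F^*$, we have $\mu(F^*)\le\LL^{-p}\mu(F)$. Proposition \ref{p.largest} yields $J\lesssim\LL^{p+m}\mu(F^*)\le\LL^m\mu(F)$.
\end{proof}

\section{Two-sided Vitushkin formula for metric entropy}

We come to the main result.

\begin{thm}\label{t.main}
Let $X\subset K^n$ be bounded and definable, with $n\geq 1$, and let $\lambda\in\LL^\ZZ$. Then, in $\cC_+$,
\begin{align}
M(X,\lambda)&\le V_0(X)+\sum_{i=1}^{n-1}\LL^{i+1}\lambda^{-i}V_i(X)+\lambda^{-n}\mu(X),\label{eq.upper}\\
M(X,\lambda)&\ge\sum_{i=0}^n\LL^{-i-1}\lambda^{-i}V_i(X).\label{eq.lower}
\end{align}
\end{thm}

For the term $i=n$ taken alone, one has the obvious better lower bound $\lambda^{-n}\mu(X)$.

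\begin{notn}\label{n.T}
Let $T=X+B(0,\lambda)$. Let $T_d$ be the set of $x\in T$ for which $\rtsp_{B(x,\lambda)}(X)$ has dimension $d$, and let $T_{d,g}\subset T_d$ be the part where $\ker\pi_g$, taken of codimension $d$, is transverse to this space. Put $M_d=\lambda^{-n}\mu(T_d)$, so that $M(X,\lambda)=\sum_dM_d$. Every subspace of $k^n$ has a coordinate complement, so $T_d$ is covered by the sets $T_{d,h}$ with $h$ a permutation matrix.
\end{notn}

\begin{proof}[Proof of Theorem \ref{t.main}]
We may assume that $X\neq\emptyset$.

\medskip
{\bf Step 1.} Each ball of radius $\lambda$ in $T_0$ contains a core. Finite sets of cores are counted by integers, as all elements are named, so $M_0\le V_0(X)$. Each ball of radius $\lambda$ in $T_n$ lies in $X$, so $M_n\le\lambda^{-n}\mu(X)$. To prove \eqref{eq.upper}, it remains by Lemma \ref{l.sim}(2) to show, for $0<d<n$, that
\begin{equation}\label{eq.Md}
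\lambda^dM_d\lesssim\LL^dV_d(X).
\end{equation}

\medskip
{\bf Step 2.} We bound the contribution of a single direction by $V_d(X)$. Let $\Sigma$ be the union of the kernels of all balls of radius $\lambda$ in $T_d$, and let $\rho(x)$ be the radius of the kernel containing $x\in\Sigma$. Both are definable. For definable $S\subset\Sigma$, put
\[
\nu(S)=\mu_d(S\cap\{\rho=0\})+\int_{S\cap\{\rho\ne0\}}\rho(x)^{d-n}\dd x.
\]
Let $Z_{g,y}$ be the set of those kernels which lie in $T_{d,g}$ and meet $P_{g,y}$. By Lemma \ref{l.kernel}(1), it embeds definably in the set of cores of $X\cap P_{g,y}$. As functions of $g$, we have
\begin{equation}\label{eq.nu}
\int_{K^d}[Z_{g,y}]\dd y=\nu(\Sigma\cap T_{d,g}).
\end{equation}
For the kernels which are balls, this is Fubini's theorem, since such a kernel meets the plane in a ball of measure $\rho^{n-d}$. For the singletons it is \eqref{eq.cov}, since $|\Jac\pi_g|=1$ by Lemma \ref{l.kernel}(3). Taking permutation matrices for $g$, we see in passing that $\{\rho=0\}$ has dimension at most $d$ and that $\nu(\Sigma)$ converges.

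Integrate \eqref{eq.nu} over $G$ and exchange the order of integration. By \eqref{eq.gamma}, we get $V_d(X)\ge\gamma_d\,\nu(\Sigma)$. Using \eqref{eq.nu} again and $1\lesssim\gamma_d$, we obtain, for each fixed $h\in G$,
\begin{equation}\label{eq.onedir}
\int_{K^d}[Z_{h,y}]\dd y\le\nu(\Sigma)\lesssim V_d(X).
\end{equation}

\medskip
{\bf Step 3.} Let $Z'_y$ be the set of balls of radius $\lambda$ in $T_{d,h}$ which meet $P_{h,y}$. By Lemma \ref{l.kernel}(2), sending a kernel to its ball maps $Z_{h,y}$ onto $Z'_y$. So these two finite families over $K^d$ have the same support. By Fubini's theorem, Corollary \ref{c.compare} and \eqref{eq.onedir},
\[
\lambda^{d-n}\mu(T_{d,h})=\int_{K^d}[Z'_y]\dd y\lesssim\LL^d\int_{K^d}[Z_{h,y}]\dd y\lesssim\LL^dV_d(X).
\]
Summing over the permutation matrices $h$ gives \eqref{eq.Md}, and hence \eqref{eq.upper}.

\medskip
{\bf Step 4.} Let $1\le i\le n$. Then $V_i(X)$ is the integral $J$ of Notation \ref{n.J}, with $\cG=G$, $S=X$, $\psi_g=\pi_g$, and with the cores of $X\cap P_{g,y}$ as finite family. Corollary \ref{c.section} gives $g$ and a definable section $s\colon F\to X$ of $\pi_g$ such that $V_i(X)\lesssim\LL^i\mu(F)$.

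For $y\in F$, the set $T\cap P_{g,y}$ contains the ball of radius $\lambda$ of $P_{g,y}$ around $s(y)$. Hence $\mu(T)\ge\lambda^{n-i}\mu(F)$, and
\[
\LL^{-i}\lambda^{-i}V_i(X)\lesssim M(X,\lambda).
\]
This also holds for $i=0$, because $V_0(X)\in\NN$ and $M(X,\lambda)\ge1$. Summing over $i$ and applying Lemma \ref{l.sim}(2) gives \eqref{eq.lower}.
\end{proof}

\section{Optimality of the exponents}

In this section $k=\CC$, and $\cL$ is the Denef--Pas language with constants. Thus $\mathcal Q_+$ is the semiring of constructible sets. The first term of \eqref{eq.upper} equals $M(X,\lambda)$ when $X$ is finite and $\lambda$ is small, and so does the last one when $X$ is a ball. We now treat the other terms.

\begin{thm}\label{t.opt}
\begin{enumerate}
\item Let $a_0,\dots,a_n\in A_+$ satisfy $M(X,\lambda)\le\sum_ja_j\lambda^{-j}V_j(X)$ for all bounded definable $X\subset K^n$ and all $\lambda$. Then $\deg a_i\ge i+1$ for $0<i<n$.
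\item Let $0\le i<n$, and let $b\in A_+$ satisfy $b\,\lambda^{-i}V_i(X)\le M(X,\lambda)$ for all such $X$ and $\lambda$. Then $\deg b\le-i-1$.
\end{enumerate}
\end{thm}

We need two ways of refuting an inequality in $\cC_+$. The first is the virtual Poincar\'e polynomial. It gives a morphism $\cC_+\to\ZZ(\!(u^{-1})\!)$ with $\LL\mapsto u^2$, whose nonzero values have positive leading coefficient. The second exploits the absence of rational and elliptic curves; varieties without rational curves are put to a related use in \cite{LS}.

Call an irreducible variety $S$ \emph{special} if some abelian variety dominates it by a rational map. Put $\epsilon(S)=0$ if $S$ is unirational, and $\epsilon(S)=1$ otherwise. Order the set $\mathbb T=(\ZZ\times\{0,1\})\cup\{-\infty\}$ lexicographically. It is a semiring, with $\max$ as its sum and with the product
\[
(u,\epsilon)\cdot(u',\epsilon')=(u+u',\max(\epsilon,\epsilon')).
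\]
For constructible $W\subset\CC^p$, let $\tau(W)\in\mathbb T$ be the maximum of $(\dim S,\epsilon(S))$ over the special closed subvarieties $S\subset\CC^p$ in which $S\cap W$ is dense.

\begin{lem}\label{l.tau}
The map $\tau$ extends to a morphism of semirings $\cC_+\to\mathbb T$ with $\tau(a)=(\deg a,0)$ for $a\in A_+\setminus\{0\}$. In particular, $F\le F'$ implies $\tau(F)\le\tau(F')$.
\end{lem}

\begin{proof}
In characteristic $0$, a definable bijection $W\to W'$ maps each such $S$ birationally to one for $W'$. By irreducibility, $\tau(W\cup W')=\max(\tau(W),\tau(W'))$.

Products and dominant images of special varieties are special. So the special varieties of maximal dimension for $W\times W'$ are exactly the products of those for $W$ and for $W'$. A product is unirational if and only if both factors are. Hence $\tau$ is a morphism on $\mathcal Q_+$.

The map $a\mapsto(\deg a,0)$ is a morphism on $A_+$, as leading coefficients are positive. Both morphisms send $\LL-1$ to $(1,0)$, so they induce one on the tensor product.
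\end{proof}

\begin{ex}\label{e.sheets}
Let $0<i<n$. Let $Y\subset\Aff^{i+1}_\CC$ be locally closed and \'etale over the first $i$ coordinates, and let $Z\subset Y\times\Aff^1$ be locally closed, \'etale and surjective over $Y$. For $m\ge1$, put
\[
X_m=\{(x_1,\dots,x_i,\,x_{i+1}+t^mw,\,0,\dots,0);\ (x,w)\in Z(\OK)\}\subset\OK^n.
\]
By Hensel's lemma, $X_m$ is a disjoint union of graphs of $1$-Lipschitz functions over balls of radius $\LL^{-1}$ in $K^i$, indexed by $Z(\CC)$. Two graphs over the same point of $Y(\CC)$ have the same neighbourhood of radius $\LL^{-m}$, and disjoint neighbourhoods of radius $\LL^{-m-1}$. Therefore
\begin{equation}\label{eq.Xm}
M(X_m,\LL^{-m})=[Y]\LL^{im-i},\qquad M(X_m,\LL^{-m-1})=[Z]\LL^{im},
\end{equation}
and $\mu_i(X_m)=[Z]\LL^{-i}$.

Almost all planes of codimension $i$ meet $X_m$ in a finite set, whose cores are its points. So \eqref{eq.cov} and $|\Jac\pi_g|\le1$ give $V_i(X_m)\le[Z]\LL^{-i}$. For $j>i$ we have $V_j(X_m)=0$. For $j<i$ we have $V_j(X_m)\le\LL$, by Lemma \ref{l.sim}(1).
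\end{ex}

\begin{proof}[Proof of Theorem \ref{t.opt}]
For (2) with $i=0$, take two points of $\OK^n$ and $\lambda=1$. Then $2b\le1$, and the Poincar\'e polynomial shows that $\deg b\le-1$.

Now let $0<i<n$. The hypersurface $x_{i+1}^2=x_1^3-x_1$ of $\Aff^{i+1}$ is birational to $E\times\Aff^{i-1}$, with $E$ an elliptic curve. It is special and not unirational. It is also dominated by $C^i$, where $C$ is a curve of genus at least $2$ covering $E$. Choosing a primitive element $w$ and shrinking, we obtain $Y$ and $Z$ as in Example \ref{e.sheets}, with $Y$ dense in the hypersurface and $Z$ isomorphic to an open subset of $C^i$. Rational maps from abelian varieties to $C$ are constant, so
\[
\tau(Y)=(i,1),\qquad\tau(Z)=(0,0).
\]

(1) Suppose that $\deg a_i\le i$, and take $X=X_m$ and $\lambda=\LL^{-m}$. By Example \ref{e.sheets},
\[
\tau(M(X,\lambda))=(im,1),\qquad\tau(a_i\lambda^{-i}V_i(X))\le(im,0).
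\]
The terms with $j>i$ vanish. Those with $j<i$ have $\tau\le(\deg a_j+jm+1,0)$, which is below $(im,0)$ for large $m$. This contradicts Lemma \ref{l.tau}.

(2) Take $\lambda=\LL^{-2}$ and $X=X_1+B(0,\lambda)$. By \eqref{eq.Xm}, $\tau(M(X,\lambda))=(i,0)$. For $a\in Y(\CC)\subset\CC^n$, identify $B_a=a+t\OK^n$ modulo $t^2$ with $\CC^n$. Then $X\cap B_a$ is the preimage of a nonempty finite union of translates of the tangent space $T_aY$.

Let $P$ be transverse to $T_aY$ and meet $B_a$. Then $X\cap P\cap B_a$ is a nonempty finite union of maximal proper sub-balls of $P\cap B_a$. Such a set is riso-trivial on every proper sub-ball, but not on $P\cap B_a$. So $P\cap B_a$ is a core of $X\cap P$. Integrating over $P$ and $a$, we get $V_i(X)\ge\gamma_i[Y]\LL^{-i}$. Thus $(\deg b+2i,1)\le(i,0)$, which means that $\deg b\le-i-1$.
\end{proof}

\begin{rem}\label{r.nopreorder}
Let $n\ge2$. In Example \ref{e.sheets}, take $i=1$, $Y=(\Aff^1\setminus\{0\})\times\{0\}$ and $Z=\{(w^2,0,w);\ w\notin\{0,1,\dots,n+1\}\}$. For $X=X_2$ and $\lambda=\LL^{-2}$, the left side of \eqref{eq.CH} is $\LL^2-(n+1)\LL$ plus terms of degree at most $0$. The right side is at most $\LL^2-(n+2)\LL+V_0(X)$, with $V_0(X)\in\NN$. Since $\LL$ exceeds every integer, the left side exceeds the right side by at least $1$ in the ring associated with $\cC_+$. So in any translation-invariant preorder on that ring which extends $\le$ and satisfies \eqref{eq.CH}, the element $1$ lies below $0$.
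\end{rem}

\section{Motivic kinematic inequalities}

The field $k$ is again arbitrary. For bounded definable $X,Y\subset K^n$ and $0\le j\le n$, put
\[
\cK_j=\int_G\int_{K^n}V_j\bigl(X\cap(gY+z)\bigr)\dd z\dd g,\qquad
S_j=\sum_{i=j}^nV_i(X)\,V_{n+j-i}(Y).
\]

\begin{thm}\label{t.kin}
With $N=2n^2+4n+3$, we have in $\cC_+$
\[
\LL^{-N}S_j\le\cK_j\le\LL^NS_j\qquad\text{and}\qquad\mu(X+Y)\le\LL^NS_0.
\]
\end{thm}

We may assume that $X$ and $Y$ are nonempty. We compare everything with the following quantities.

\begin{defn}
Let $\omega_i(X)\in\LL^\ZZ\cup\{0\}$ be the largest measure of a box in $K^i$ which has a definable isometric embedding in $X$. In particular $\omega_0(X)=1$.
\end{defn}

Call a subset of $k^m$ \emph{large} if it contains $(a_1,\dots,a_m)$ for all but finitely many $a_1$, then all but finitely many $a_2$ (depending on $a_1$), and so on. Large sets are nonempty and closed under finite intersections, and nonempty Zariski open sets are large.

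\begin{lem}\label{l.large}
If $\chi$ is an auxiliary map on $\OK^m$, then the set of $a\in k^m$ such that $\chi$ is constant on $\res^{-1}(a)$ is large.
\end{lem}

\begin{proof}
For $x'\in\OK^{m-1}$, let $R_{x'}$ be the set of pairs $(a_m,\eta)$ such that $\chi(x',\cdot)$ equals $\eta$ on $\res^{-1}(a_m)$. By (H1), all but finitely many $a_m$ occur. By (H3) and induction, $R_{x'}$ is constant on $\res^{-1}(a')$ for a large set of $a'$.
\end{proof}

\begin{prop}\label{p.boxes}
In Notation \ref{n.J}, take $S=X\times Y\subset K^{2n}$ and $1\le m\le2n$.
\begin{enumerate}
\item We have $J\lesssim\LL^{m+1}\max_{i+i'=m}\omega_i(X)\omega_{i'}(Y)$.
\item Fix $i+i'=m$. Suppose that, for any subspaces $U,U'\subset k^n$ of dimensions $i,i'$, there is a nonempty Zariski open set $O\subset k^p$ such that each $g\in\res^{-1}(O)$ lies in $\cG$ and has $\res(\psi_g)$ injective on $U\times U'$. Then $\omega_i(X)\omega_{i'}(Y)\le\LL^{m+p}J$.
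\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Corollary \ref{c.section} to the product of the auxiliary maps which (H5) gives for $X$ and $Y$. The section $s$ lands in a product of two fibres, isometric to a product $Q\times Q'$ of boxes. Since $\psi_g$ is $1$-Lipschitz, we obtain a definable map $u\colon F\to Q\times Q'$ with $|u(y)-u(y')|\ge|y-y'|$.

Where $u$ is $C^1$, its derivative does not decrease norms. By the Smith normal form, it then has an $m\times m$ minor of norm at least $1$. For a set $I$ of $m$ coordinates, let $u_I$ and $Q_I$ be the corresponding projections of $u$ and of $Q\times Q'$, and let $F_I$ be the set where $|\Jac u_I|\ge1$. By (H4), the sets $F_I$ cover $F$ up to a null set, and $u_I$ has finite fibres on $F_I$. So \eqref{eq.cov} and Lemma \ref{l.sim}(1) give $\mu(F_I)\le\LL\mu(Q_I)$.

Finally, $\mu(Q_I)\le\omega_i(X)\omega_{i'}(Y)$ if $I$ has $i$ coordinates in $Q$ and $i'$ in $Q'$. Sum over $I$ and use $J\lesssim\LL^m\mu(F)$.

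(2) Assume that $\omega_i(X)\omega_{i'}(Y)\ne0$, and let $\phi\colon Q\to X\times Y$ be the product of two embeddings realizing these maxima. Identify $Q$ with $\OK^m$ by translating and rescaling each coordinate, only in order to speak of its residue classes.

Put $\Psi(u,g)=(g,\psi_g(\phi(u)))$. Let $\Omega\subset Q\times\cG$ be the set where $\phi$ is $C^1$ near $u$ and $|\Jac(\psi_g\circ\phi)|=1$. On $\Omega$ the map $\Psi$ has finite fibres. By (H2) and (H3), there is an auxiliary map $\chi$ on $Q\times\OK^p$ which records membership in $\Omega$, separates the points of these fibres, and determines $Z_{\Psi(u,g)}$.

By Lemma \ref{l.large} and (H4), we can choose $a\in k^m$ with two properties. First, $\phi$ is $C^1$ on the class of $a$, with $\res(D\phi)$ constant. Second, $\chi$ is constant on the class of $(a,b)$ for a large set of $b\in k^p$. As $\phi$ is a product of isometries, $\res(D\phi)$ is injective with image of the form $U\times U'$. Choose such a $b$ in the corresponding set $O$, and let $\Delta$ be the class of $(a,b)$.

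Then $\Delta\subset\Omega$, the map $\Psi$ is injective and measure-preserving on $\Delta$, and $Z$ is constant and nonempty on $\Psi(\Delta)$. Hence $J\ge\mu(\Delta)=\LL^{-m-p}\omega_i(X)\omega_{i'}(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.kin}]
First apply Proposition \ref{p.boxes} to $X\times\{0\}$, with $\psi_g(x,y)=\pi_g(x)$ and $p=n^2$. This gives
\begin{equation}\label{eq.Vomega}
V_i(X)\lesssim\LL^{i+1}\omega_i(X),\qquad\omega_i(X)\le\LL^{i+n^2}V_i(X),
\end{equation}
the case $i=0$ being clear. The same holds for $Y$.

Next put $m=n+j$ and $\psi_{g,h}(x,y)=(x-gy,\pi_h(x))\in K^n\times K^j$ for $g,h\in G$; if $j=0$, omit $h$. The set $X\cap(gY+z)\cap P_{h,w}$ is nonempty exactly when $(z,w)\in\psi_{g,h}(X\times Y)$. So $\cK_j$ is an integral $J$, with $p\le2n^2$.

The kernel of $\res(\psi_{g,h})$ on $U\times U'$ is isomorphic to $U\cap\res(g)U'\cap\ker\res(\pi_h)$. If $\dim U+\dim U'=n+j$, this space is zero for Zariski generic residues of $g$ and $h$. Proposition \ref{p.boxes} and \eqref{eq.Vomega} now give
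\[
\cK_j\lesssim\LL^{2m+2n^2+1}S_j,\qquad S_j\lesssim\LL^{2m+2n^2+2}\cK_j.
\]
We conclude by Lemma \ref{l.sim}(2), since $m\le2n$. For $\mu(X+Y)$, use part (1) in the same way, with $p=0$, $\psi(x,y)=x+y$ and a family of singletons.
\end{proof}

\section{The preorder $\preccurlyeq$}\label{s.preorder}

We no longer assume that $\cL$ contains constants. Let $\cC$ be the ring of constructible motivic functions on the point. By \cite[Definition 4.1]{CH}, $F\preccurlyeq F'$ in $\cC$ means that
\[
F'-F=\int_Z\varphi\circ f-\int_Y\varphi
\]
for some definable surjection $f\colon Z\to Y$ with finite fibres between subsets of $k^p$, and some $\varphi\in\cC_+(Y)$.

\begin{prop}\label{p.trivial}
If $k$ is algebraically closed, then $F\preccurlyeq F'$ for all $F,F'\in\cC$.
\end{prop}

\begin{proof}
Take the squaring map $k\setminus\{1\}\to k$ for $f$, and a constant $H\in\cC_+$ for $\varphi$. This gives $0\preccurlyeq-H$. We also have $0\preccurlyeq H$, and such inequalities can be added \cite[Lemmas 4.3 and 4.6]{CH}. Every element of $\cC$ is a difference of elements of $\cC_+$.
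\end{proof}

\begin{rem}\label{r.constants}
Without constants, \eqref{eq.upper} fails for every choice of coefficients. Take $k=\CC$ with the Denef--Pas language, $X=\{\pm\sqrt2\}\subset K$ and $\lambda=\LL$. Then $M(X,\lambda)=1$, $V_1(X)=0$ and $V_0(X)=[\{\pm\sqrt2\}]$. Consider the morphism from $\cC_+$ to the Boolean semiring which sends $A_+\setminus\{0\}$ to $1$ and tests whether a set has a rational point. It kills every multiple of $V_0(X)$, but not $M(X,\lambda)$.
\end{rem}

Without constants one can still use $\le$, provided that the variations are truncated. Define $V_i^\lambda(X)$ like $V_i(X)$, but counting, in place of the cores of a section, the balls of radius $\lambda$ which contain one. Put $\gamma_0=1$. The following is a rearrangement of the argument of \cite{CH}. It implies \eqref{eq.CH}, since $\gamma_i\ge(1-\LL^{-1})^n$.

\begin{prop}\label{p.trunc}
For $0\le i\le n$, we have $V_i^\lambda(X)\preccurlyeq V_i(X)$ and
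\[
\lambda^{-i}V_i^\lambda(X)\le M(X,\lambda)\le\sum_{d=0}^n\gamma_d^{-1}\lambda^{-d}V_d^\lambda(X).
\]
This also holds in families, as in \cite[Theorem 7.9]{CH}.
\end{prop}

\begin{proof}
The cores of radius at most $\lambda$ map onto the balls being counted, so the first claim follows from \cite[Lemmas 4.10 and 4.11]{CH}.

In Notation \ref{n.T}, we have $V_0^\lambda(X)=M_0$. For $i\ge1$, let $R_g$ be the set of $x$ such that $B(x,\lambda)$ contains a core of $X\cap P_{g,\pi_g(x)}$. By Fubini's theorem, $V_i^\lambda(X)=\lambda^{i-n}\int_G\mu(R_g)\dd g$. We have $T_{i,g}\subset R_g\subset T$, by Lemma \ref{l.fibre} if $i<n$ and because $R_g=X$ if $i=n$. Hence $\gamma_iM_i\le\lambda^{-i}V_i^\lambda(X)\le M(X,\lambda)$. Each step is uniform in parameters.
\end{proof}

One might hope to replace $\gamma_d$ by the larger Cauchy--Crofton constant $c_d=V_d(\OK^d\times\{0\})$, as in Steiner's formula. This fails in a case where $\preccurlyeq$ is not trivial.

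\begin{ex}
Let $k$ be a nonprincipal ultraproduct of the prime fields $\mathbb F_q$, with the Denef--Pas language. Counting points maps $\cC$ to an ultrapower of $\RR$, sends $\LL$ to $q$, and respects $\preccurlyeq$. We compute there, with $n=2$ and with $t$ named.

Fix $\ell\ge3$. Let $f(x)=(x-j)^2$ on $j+t\OK$ for $j=1,\dots,\ell$, and $f=0$ elsewhere on $\OK$. Put
\[
X=\{(x,y)\in\OK^2;\ y-f(x)\in t^3\OK\}\cup\{(t^{-1},0)\}.
\]
The risometry $(x,y)\mapsto(x,y+f(x))$ shows that $X$ is riso-trivial on $\OK^2$. So $V_0(X)=1$, while $M(X,1)=2$ and $V_2(X)/c_2=q^{-3}$.

We compare $V_1(X)$ with $c_1=V_1(\OK\times\{0\})=1+O(q^{-1})$. Lines transverse to the horizontal direction contribute equally to both. Lines $y=sx+c$ with $|s|\le q^{-2}$ contribute $O(q^{-4})$ to each, since they need $|c|\le q^{-2}$.

The slopes with $|s|=q^{-1}$ have measure $q^{-1}+O(q^{-2})$. For such a slope and $c\in t\OK$, the section of $X\cap\OK^2$ lies over a single residue class of $x$, and has one core if it is nonempty. It can be empty only over one of the classes $j+t\OK$, where it is given by a quadratic equation in $k$. That equation has no solution for $(q-1)/2$ of the $q$ relevant classes of $c$ modulo $t^3$. Hence $V_1(X)=c_1-\frac\ell2q^{-3}+O(q^{-4})$, and
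\[
V_0(X)+\frac{V_1(X)}{c_1}+\frac{V_2(X)}{c_2}=2-\Bigl(\frac\ell2-1\Bigr)q^{-3}+O(q^{-4})<M(X,1).
\]
\end{ex}

\end{document}
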